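\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\N}{\mathbf N}
\newcommand{\E}{\mathbf E}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Sidon sequences given by generalized polynomials of degree four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Erd\H{o}s asked whether the values of a polynomial can form a Sidon sequence. Ruzsa showed that this is possible in degree five if integer parts are allowed in the formula. We lower the degree to four: there is a generalized polynomial $q(n)=Kn^4+O(n^3)$ with integer values such that the sums $q(m)+q(n)$, $1\le m\le n$, are all distinct. More generally, we obtain $B_h$ sequences of degree $2h$, and we prove that no smaller degree is possible in almost every family of the type we use. In degree $2h$ the Borel--Cantelli series governing the problem diverges. We get past this by proving a theorem on points that stay away from a sequence of hyperplanes at the critical rate.
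\end{abstract}

\section{Introduction}

A sequence of integers $q(1),q(2),\dots$ is called a {\em Sidon sequence} if the sums $q(m)+q(n)$, $m\le n$, are pairwise distinct. It is called a {\em $B_h$ sequence} if the same holds for the sums
\[
q(n_1)+\dots+q(n_h),\qquad n_1\le\dots\le n_h.
\]
An old question of Erd\H{o}s (see \cite{EG} and \cite[Problem 324]{Bl}) asks whether some polynomial with integer coefficients is a Sidon sequence. It is believed that $n^5$ is one, but no example is known. Dubickas and Novikas \cite{DN} ruled out cubic polynomials.

The strongest positive result is due to Ruzsa \cite{R1}. He proved that if $\alpha>4$ and $\alpha>\beta>3+1/(\alpha-1)$, then for almost every $\xi\in[0,1]$ the numbers $\lfloor n^\alpha+\xi n^\beta\rfloor$, $n>n_0$, form a Sidon sequence for some $n_0$. In particular, this applies to
\begin{equation}\label{ruzsa}
n^5+\lfloor \xi n^4\rfloor .
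\end{equation}
The function \eqref{ruzsa} is a {\em generalized polynomial}: it is built from real polynomials by finitely many sums, products and integer parts $\lfloor\cdot\rfloor$ (or fractional parts $\{\cdot\}$). We will say that a generalized polynomial has {\em degree} $d\in\N$ if its order of magnitude is $n^d$.

Hegyv\'ari, Pach and Tang \cite[Section 2]{HPT} recently asked what the degree of a generalized polynomial Sidon sequence can be, and they excluded a class of quadratic ones. With the present meaning of degree, the values $1$ and $2$ are excluded by the theorem of Erd\H{o}s that every increasing Sidon sequence satisfies $\limsup q(n)/(n^2\log n)>0$ (see \cite[Chapter II]{HR}). This leaves the degrees $3$ and $4$. Our main result settles the case of degree $4$.

\begin{mainthm}\label{A}
There exist $K\in\N$, real numbers $\lambda_1,\lambda_2,\lambda_3$ and real polynomials $p_1,p_2,p_3$ of degree at most $7$ such that
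\[
q(n)=Kn^4+\Bigl\lfloor n^3\bigl(\lambda_1\{p_1(n)\}+\lambda_2\{p_2(n)\}+\lambda_3\{p_3(n)\}\bigr)\Bigr\rfloor,\qquad n=1,2,\dots,
\]
is a strictly increasing Sidon sequence.
\end{mainthm}

The polynomials $p_i$ can be chosen at random, and there is a version for every $h$. Let $\mathcal P_k$ be the space of triples $p=(p_1,p_2,p_3)$ of real polynomials of degree at most $k$, with Lebesgue measure on the coefficients. For $p\in\mathcal P_k$ put
\[
u(n)=\bigl(\{p_1(n)\},\{p_2(n)\},\{p_3(n)\}\bigr)\in[0,1)^3 .
\]

\begin{mainthm}\label{B}
Let $h\ge2$ and $k\ge 4h-1$. For almost every $p\in\mathcal P_k$ there is a set of $\lambda\in[\frac13,\frac43]^3$ of Hausdorff dimension $3$ with the following property. For every integer $K$ which is large enough in terms of $h$, $p$ and $\lambda$,
\[
q(n)=Kn^{2h}+\bigl\lfloor Kn^{2h-1}\langle\lambda,u(n)\rangle\bigr\rfloor,\qquad n=1,2,\dots,
\]
is a strictly increasing $B_h$ sequence.
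\end{mainthm}

For typical $p$ the degree $2h$ cannot be lowered, however the remaining coefficients are chosen.

\begin{mainthm}\label{C}
Let $h\ge2$, $2\le d<2h$ and $k\ge24h^3$. For almost every $p\in\mathcal P_k$ the following holds for every real polynomial $P$ of degree $d$ and every $\lambda\in\R^3\setminus\{0\}$. If
\[
q(n)=\bigl\lfloor P(n)+n^{d-1}\langle\lambda,u(n)\rangle\bigr\rfloor
\]
and $N$ is large enough, then there are distinct integers $n_1,\dots,n_{2h}\in(N,2N]$ with
\[
q(n_1)+\dots+q(n_h)=q(n_{h+1})+\dots+q(n_{2h}).
\]
\end{mainthm}

\begin{Remark}\mbox{}
\begin{enumerate}
\item The least degree of a generalized polynomial Sidon sequence is now known to be $3$ or $4$. Theorem \ref{C} suggests that it is $4$, but we do not prove that every cubic generalized polynomial fails. The question of Erd\H{o}s about ordinary polynomials also remains open.
\item What matters in Theorem \ref{A} is that one formula gives all the terms. Without this requirement much denser Sidon sequences are known \cite{R2}.
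\end{enumerate}
\end{Remark}

Let us explain why degree $4$ behaves differently from the exponents $\alpha>4$. There are about $N^4$ quadruples of integers of size $N$. For a random sequence growing like $n^\alpha$, the average probability that such a quadruple violates the Sidon property is about $N^{-\alpha}$. When $\alpha>4$ the sum over all dyadic $N$ converges. When $\alpha=4$ every dyadic range contributes the same amount, so one has to look for exceptional values of the parameters, in the spirit of badly approximable numbers.

Each quadruple forbids a thin neighbourhood of a plane in the space of the parameters $\lambda$. The next theorem gives conditions under which all these neighbourhoods can be avoided. For unit vectors $\nu,\nu'$, let $\angle(\nu,\nu')$ be the sine of the angle between them. This is a metric on projective space. We use the same notation for hyperplanes, which we identify for this purpose with their normals.

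\begin{mainthm}\label{D}
Let $r\ge3$, let $U$ be a translate of $[0,1]^r$, let $U^*\supset U$ be open, and let $0<\sigma\le\frac12$ and $C\ge1$. Let $\HH_0,\HH_1,\dots$ be finite families of affine hyperplanes in $\R^r$. Suppose that the following conditions hold for all large $j$, where $X=2^j$.
\begin{enumerate}
\item[\rm(H0)] $\#\HH_j\le CX$.
\item[\rm(H1)] For all $\xi\in U^*$, all unit vectors $\nu$ and all $\rho,\delta\in[X^{-\sigma},1]$,
\[
\#\{H\in\HH_j:\ \dist(\xi,H)\le\rho,\ \angle(H,\nu)\le\delta\}\le C\delta^\sigma\rho X .
\]
\item[\rm(H2)] For $0<\delta\le X^{-\sigma/20}$, at most $C\delta^{1+\sigma}X^2$ ordered pairs of distinct members of $\HH_j$ satisfy $\angle(H,H')\le\delta$.
\end{enumerate}
Then the set
\[
\mathrm{Bad}=\Bigl\{\xi\in U:\ \inf_{j\ge0}\ \inf_{H\in\HH_j}2^j\dist(\xi,H)>0\Bigr\}
\]
has Hausdorff dimension $r$.
\end{mainthm}

The proof of Theorem \ref{D} combines two known devices. The first is the inductive removal of dyadic cubes used by Peres and Schlag \cite{PS}, which by itself loses a logarithm in problems of this kind. The second is the approximate orthogonality of differences of normalized strips. It goes back to Roth's work \cite{Ro} on the Heilbronn problem and underlies the high--low method \cite{GSW,CPZ}. To avoid the logarithm we estimate two quantities together: how much the hyperplanes concentrate on the surviving set, and how much their pairwise intersections do. We bound both in terms of their sum, with a gain.

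The paper is organized in four further sections. Section 2 collects elementary facts about random polynomials and about slabs. In Section 3 we deduce Theorems \ref{A} and \ref{B} from Theorem \ref{D}, which is proved in Section 4. Section 5 contains the proof of Theorem \ref{C}.

\section{Preliminary material}

We write $|S|$ for the Lebesgue measure of a set $S$ and $|v|$ for the Euclidean norm of a vector $v$. A number is {\em dyadic} if it is an integer power of $2$. The symbols $\ll$, $\gg$ and $\asymp$ have their usual meaning.

\subsection{Fractional parts of random polynomials}

The sequence $u$ depends only on the coefficients of $p$ modulo $1$. We may therefore take these coefficients to be independent and uniformly distributed in $\R/\Z$. The following source of limited independence is standard (cf.\ \cite{J}).

\begin{lemma}\label{indep}
Any $k+1$ of the vectors $u(1),u(2),\dots$ are independent and uniformly distributed in $[0,1)^3$.
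\end{lemma}

\begin{proof}
Evaluation at $k+1$ distinct integers is an endomorphism of $(\R/\Z)^{k+1}$ given by a nonsingular Vandermonde matrix. It is surjective, so it preserves Haar measure. Apply this to each of $p_1,p_2,p_3$.
\end{proof}

\subsection{Slabs and slowly varying weights}

For a hyperplane $H\subset\R^r$ and $\rho>0$ put
\[
H^\rho=\{\xi:\dist(\xi,H)\le\rho\},\qquad
\phi_{H,\rho}=\frac1{2\rho}1_{H^\rho},\qquad
\psi_{H,\rho}=\phi_{H,\rho}-\phi_{H,2\rho}.
\]
Note that $|\psi_{H,\rho}|=\phi_{H,2\rho}$. We say that a positive integrable function $w$ {\em varies at scale $B$} if
\[
w(\xi)\le\exp\bigl(|\xi-\xi'|/B\bigr)\,w(\xi')\qquad\text{for all }\xi,\xi'\in\R^r .
\]

\begin{lemma}\label{slab}
Suppose that $w$ varies at scale $B$, and let $H,H'$ be hyperplanes with $\gamma=\angle(H,H')>0$. The following estimates hold with absolute constants.
\begin{enumerate}
\item[\rm(i)] If $\rho,\rho'\le B$, then $\int\phi_{H,\rho}\,w\ll\int\phi_{H,\rho'}\,w$.
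\item[\rm(ii)] If $\rho,\rho'\le2\gamma B$, then $\int\phi_{H,\rho}\phi_{H',\rho}\,w\ll\int\phi_{H,\rho'}\phi_{H',\rho'}\,w$.
\item[\rm(iii)] For every $\rho$,
\[
\Bigl|\int\psi_{H,\rho}\psi_{H',\rho}\,w\Bigr|\ll\min\Bigl(1,\frac{\rho}{\gamma B}\Bigr)\int\phi_{H,2\rho}\phi_{H',2\rho}\,w .
\]
\item[\rm(iv)] For every $\rho$, we have $\int\phi_{H,\rho}\phi_{H',\rho}\,w\le\gamma^{-1}\sup_V\int_Vw$, where $V$ runs over the affine subspaces of codimension $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), both sides are comparable to $\int_Hw$.

For the other parts, let $x,x'$ be the signed distances from $\xi$ to $H,H'$, and let $z$ be the orthogonal projection of $\xi$ to $H\cap H'$. Then
\[
d\xi=\gamma^{-1}\,dx\,dx'\,dz,\qquad |\xi-z|\le(|x|+|x'|)/\gamma .
\]
The first formula gives (iv). If $|x|,|x'|\le2\gamma B$, the second gives $w(\xi)\asymp w(z)$. Thus both sides of (ii) are comparable to $\gamma^{-1}\int_{H\cap H'}w$.

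Part (iii) is trivial when $\rho>\gamma B$. Otherwise $w(\xi)=w(z)+O\bigl(\frac{\rho}{\gamma B}w(\xi)\bigr)$ on the support of the integrand. The term $w(z)$ contributes nothing, because $\psi_{H,\rho}$ is a function of $x$ with integral zero.
\end{proof}

\section{Proof of Theorems A and B}

Theorem \ref{A} follows from the case $h=2$, $k=7$ of Theorem \ref{B}, on renaming $K\lambda$ as $\lambda$. In this section we prove Theorem \ref{B}, taking Theorem \ref{D} for granted. Put
\[
d=2h,\qquad g=d-1,\qquad U=[\tfrac13,\tfrac43]^3,\qquad U^*=(\tfrac14,\tfrac32)^3 .
\]
By Lemma \ref{indep}, any $2d$ of the vectors $u(n)$ are independent. Implied constants in this section depend only on $h$.

\subsection{Auxiliary lemmas}

For a finitely supported function $a:\N\to\Z$ which is not identically zero, let
\[
N_a=\max\supp a,\qquad D_a=\sum_na(n)n^d,\qquad v_a=\sum_na(n)n^gu(n)\in\R^3 .
\]
If the support has at most $2d$ elements, then $v_a$ has a density bounded by $N_a^{-3g}$. Indeed, once the other vectors $u(n)$ are fixed, $v_a$ is uniformly distributed in a cube of side $|a(N_a)|N_a^g$.

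\begin{defi}
We call $a$ a {\em relation} if $\sum a(n)=0$, $\sum|a(n)|\le d$, $a(N_a)>0$, and the values of $a$ have greatest common divisor $1$. A relation is {\em close} if $|D_a|\le5dN_a^g$. We write $N_a'$ for the second largest element of the support of a relation $a$.
\end{defi}

Distinct relations are not proportional. A sequence $q$ is a $B_h$ sequence if $\sum a(n)q(n)\neq0$ for every relation $a$. By the {\em pattern} of a relation we mean the ordered list of its nonzero values. There are $O(1)$ patterns.

\begin{lemma}\label{count}
Close relations have the following properties.
\begin{enumerate}
\item[\rm(i)] $N_a'\gg N_a$. Each of $N_a$ and $N_a'$ has $O(1)$ possible values once the pattern and the rest of the support are given.
\item[\rm(ii)] There are $O(n^{g-1})$ close relations with $N_a=n$.
\item[\rm(iii)] For each $t$, there are $O(N^{g-1})$ close relations with $N_a\le N$ and $t\in\supp a$.
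\end{enumerate}
\end{lemma}

\begin{proof}
We have $N_a^d\le|D_a|+d(N_a')^d\le5dN_a^{d-1}+d(N_a')^d$, which gives $N_a'\gg N_a$. Consecutive $d$th powers of integers of size $\asymp N_a$ differ by $\gg N_a^g$, so the condition $|D_a|\le5dN_a^g$ gives the rest of (i). In (ii) and (iii), one element of the support is prescribed, and another one is determined by (i) up to $O(1)$ choices. At most $d-2=g-1$ elements remain.
\end{proof}

It follows from (ii) that, for $Y>0$,
\begin{equation}\label{tail}
\sum_{a\text{ close},\ N_a^g\ge Y}N_a^{-3g}\ll Y^{-2}.
\end{equation}
Hence, almost surely, all the vectors $v_a$ with $a$ close are nonzero, and only finitely many of them lie in any given ball. To a close relation $a$ we attach the plane
\[
H_a=\{\xi\in\R^3:\ D_a+\langle v_a,\xi\rangle=0\}.
\]
Let $\mathcal R_0$ be the set of close relations with $|v_a|<2$. For $j\ge1$, let $\mathcal R_j$ be the set of those with $2^j\le|v_a|<2^{j+1}$. Put $\HH_j=(H_a)_{a\in\mathcal R_j}$. From now on $j\ge1$ and $X=2^j$. Since $|v_a|\le2dN_a^g$,
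\begin{equation}\label{large}
a\in\mathcal R_j\quad\Longrightarrow\quad N_a^g\ge X/(2d).
\end{equation}
We will verify the hypotheses of Theorem \ref{D} with $\sigma=1/(20g)$.

\begin{lemma}\label{H01}
Almost surely, {\rm(H0)} and {\rm(H1)} hold for all large $j$.
\end{lemma}

\begin{proof}
Let $\kappa=5\sigma=1/(4g)$ and $N=X^{(1+\kappa)/g}$. By \eqref{tail}, the expected number of $a\in\mathcal R_j$ with $N_a>N$ is $O(X^{1-2\kappa})$. By Markov's inequality and the Borel--Cantelli lemma, this number is almost surely at most $X^{1-\kappa}$ for all large $j$. As $X^{1-\kappa}\le X^{1-2\sigma}$, these relations can be ignored in both (H0) and (H1).

Fix $\xi\in U^*$, a unit vector $\nu$ and $\rho,\delta\in[X^{-\sigma},4]$. Let $Z$ be the number of $a\in\mathcal R_j$ such that $N_a\le N$, $\dist(\xi,H_a)\le\rho$ and $\angle(H_a,\nu)\le\delta$. If $a$ is counted, then
\[
|v_a|\le2X,\qquad \dist(v_a,\R\nu)\le2\delta X,\qquad |D_a+\langle v_a,\xi\rangle|\le2\rho X .
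\]
The first two conditions confine $v_a$ to a cylinder whose plane sections have area $O(\delta X^2)$. Since $|\xi|\gg1$, the third confines it to a slab of thickness $O(\rho X)$. So $a$ is counted with probability $O(\delta\rho X^3N_a^{-3g})$. Now \eqref{tail} and \eqref{large} give $\E Z\ll\delta\rho X$.

Relations with disjoint supports give independent events. By Lemma \ref{count}, the number of pairs of close relations in $[1,N]$ whose supports meet is $O(N^{2g-1})$. Therefore
\[
\operatorname{Var}Z\ll N^{2g-1}\le X^{2+2\kappa-1/g}=X^{2-10\sigma}.
\]
By Chebyshev's inequality, outside an event of probability $O(X^{-6\sigma})$ we have
\[
Z\le\E Z+X^{1-2\sigma}\ll\delta\rho X .
\]

We apply this to all dyadic $\rho,\delta\in[X^{-\sigma},4]$, and to all $\xi$ and $\nu$ in $X^{-\sigma}$-nets of $U^*$ and of the sphere. There are $O(j^2X^{5\sigma})$ such choices, so the total probability of failure is summable in $j$. Arbitrary $\xi,\nu,\rho,\delta$ as in (H1) reduce to these choices on enlarging $\rho$ and $\delta$ by factors between $2$ and $4$. This proves (H1). For (H0), use the same argument without the conditions involving $\xi$ and $\nu$, in which case $\E Z\ll X$.
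\end{proof}

\begin{lemma}\label{H2}
Almost surely, {\rm(H2)} holds for all large $j$.
\end{lemma}

\begin{proof}
Put $\beta=1+1/(2g)=1+10\sigma$. Let $Z_j(\delta)$ be the number of ordered pairs of distinct $a,b\in\mathcal R_j$ with $\angle(H_a,H_b)\le\delta$. It is enough to prove that
\begin{equation}\label{pairs}
\E Z_j(\delta)\ll\delta^\beta X^2 .
\end{equation}
Indeed, the probability that $Z_j(\delta)>\delta^{1+\sigma}X^2$ is then $O(\delta^{9\sigma})$, which is summable over all $j$ and all dyadic $\delta\le2X^{-\sigma/20}$.

Fix distinct close relations $a,b$. By symmetry we may assume that $n:=N_a\ge N_b$. The function $b'=a(n)b-b(n)a$ is not identically zero, and $m:=N_{b'}<n$. If the pair is counted, then
\[
|v_a\times v_{b'}|=a(n)\,|v_a\times v_b|\le4d\,\delta X^2 .
\]
Condition on the vectors $u(t)$ with $t\in\supp a\cup\supp b$ and $t<n$. This fixes $v_{b'}$, while $v_a$ still has density at most $n^{-3g}$. The vector $v_a$ has to lie in the ball of radius $2X$ and within distance $4d\delta X^2/|v_{b'}|$ of the line $\R v_{b'}$. This region has volume
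\[
\ll X^3\min\bigl(1,\delta X/|v_{b'}|\bigr)^2\le X^3\bigl(\delta X/|v_{b'}|\bigr)^\beta .
\]
The density of $v_{b'}$ is at most $m^{-3g}$ and $\beta<3$, so $\E|v_{b'}|^{-\beta}\ll m^{-g\beta}=m^{-g-1/2}$. Thus the pair is counted with probability
\begin{equation}\label{onepair}
\ll\delta^\beta X^{3+\beta}\,n^{-3g}\,m^{-g-1/2}.
\end{equation}
We sum this bound over the pairs allowed by \eqref{large}.

Suppose first that $N_b<n$. Then $m=N_b$, and by Lemma \ref{count}(ii) these pairs contribute
\[
\ll\delta^\beta X^{3+\beta}\sum_{n^g\gg X}n^{-2g-1}\sum_{m^g\gg X}m^{-3/2}
\ll\delta^\beta X^{3+\beta}X^{-2}X^{-1/(2g)}=\delta^\beta X^2 .
\]

Suppose now that $N_b=n$. Let $W(n)$ be the sum of $m^{-g-1/2}$ over all such pairs. We claim that $W(n)\ll n^{g-2}$. There are $O(n^{2g-2})$ pairs in all, so those with $m\ge N_a'$ contribute $O(n^{g-5/2})$, by Lemma \ref{count}(i).

If $m<N_a'$, then the supports of $a$ and $b$ have the same elements above $m$, and there are $s\ge2$ of these. At least one of the supports contains $m$, so $s\le g$. Given $n$, $m$, $s$ and the patterns, there are $O(m^{2(d-s)-1})$ choices for the parts of the two supports in $[1,m]$. There are at most $n^{s-2}$ choices for the common elements above $m$ other than $n$ and $N_a'$, and then $O(1)$ choices for $N_a'$. These pairs therefore contribute
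\[
\ll\sum_{s=2}^gn^{s-2}\sum_{m<n}m^{g-2s+1/2}\ll\sum_{s=2}^g\bigl(n^{s-2}+n^{g-s-1/2}\bigr)\ll n^{g-2}.
\]
This proves the claim. The sum of \eqref{onepair} over the pairs with $N_a=N_b$ is thus
\[
\ll\delta^\beta X^{3+\beta}\sum_{n^g\gg X}n^{-2g-2}\ll\delta^\beta X^{1+\beta-1/g}\le\delta^\beta X^2,
\]
and \eqref{pairs} follows.
\end{proof}

\subsection{Proof of Theorem \ref{B}}

By Lemmas \ref{H01} and \ref{H2}, Theorem \ref{D} applies to the families $\HH_j$ for almost every $p$. Fix such a $p$, take any $\lambda\in\mathrm{Bad}$, and put
\[
F(n)=n^d+n^g\langle\lambda,u(n)\rangle .
\]
Note that $0\le\langle\lambda,u(n)\rangle<4$, and that $\sum a(n)F(n)=D_a+\langle v_a,\lambda\rangle$ for every relation $a$.

If $a$ is not close, then $|D_a+\langle v_a,\lambda\rangle|\ge5dN_a^g-4dN_a^g\ge1$. If $a\in\mathcal R_j$, then
\[
|D_a+\langle v_a,\lambda\rangle|=|v_a|\dist(\lambda,H_a).
\]
For $j\ge1$ this is at least $2^j\dist(\lambda,H_a)$, and for the finitely many $a\in\mathcal R_0$ it is positive. Since $\lambda\in\mathrm{Bad}$, there is $c>0$ such that
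\[
\Bigl|\sum_na(n)F(n)\Bigr|\ge c\qquad\text{for every relation }a .
\]

Let $K>d/c$ be an integer. The sequence in Theorem \ref{B} is $q(n)=\lfloor KF(n)\rfloor$. For every relation $a$ we have $|\sum a(n)q(n)|\ge Kc-d>0$, so $q$ is a $B_h$ sequence. Finally, since $d\ge4$,
\[
F(n+1)-F(n)\ge(n+1)^d-n^d-4n^{d-1}\ge1,
\]
and so $q$ is strictly increasing. \qed

\section{Proof of Theorem D}

We may assume that $U=[0,1]^r$. Let $0<\eps\le\sigma^2/40$. Implied constants in this section may depend on $\eps$ and on the data of Theorem \ref{D}. They do not depend on $j$, on the sets $S_t$ below, or on any of the scale parameters.

\begin{defi}
A sequence $U=S_0\supset S_1\supset\dots\supset S_j$ is an {\em $\eps$-chain} if each $S_t$ is a union of closed dyadic cubes of side $2^{-t}$, and $|S_t|\ge2^{-\eps}|S_{t-1}|$ for $1\le t\le j$.
\end{defi}

The last set of a chain may have measure as small as $2^{-\eps j}$. The following proposition says that the hyperplanes of $\HH_j$ nevertheless meet it no more than one would expect, up to a constant factor.

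\begin{prop}\label{key}
There is a constant $C_1$ such that for every $j\ge0$, every $\eps$-chain $S_0\supset\dots\supset S_j$ and every $0<\rho\le2^{-j}$,
\[
\sum_{H\in\HH_j}|S_j\cap H^\rho|\le C_12^j\rho\,|S_j| .
\]
\end{prop}

We first derive Theorem \ref{D} from this proposition. The proposition is proved in the two subsections that follow.

\subsection{Reduction to Proposition \ref{key}}

Suppose that $\mathrm{Bad}$ has Hausdorff dimension less than $r$. Choose $\eps\le\sigma^2/40$ so small that this dimension is less than $r-\eps$, and put $\eta=(1-2^{-\eps})/2$. We can cover $\mathrm{Bad}$ by balls $V_i$ of diameters $2^{-t_i}$, $t_i\in\N$, in such a way that
\[
\sum_i2^{-(r-\eps)t_i}\le3^{-r}\eta .
\]
Choose $m\in\N$ with $2^m\ge1+\sqrt r$ and $C_1(1+\sqrt r)2^{-(1-\eps)m}\le\eta$.

Let $S_0=U$. To obtain $S_t$, divide $S_{t-1}$ into closed dyadic cubes of side $2^{-t}$ and discard
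\begin{enumerate}
\item[(a)] the cubes that meet a ball $V_i$ with $t_i=t$;
\item[(b)] if $t\ge m$, the cubes that meet $H^{2^{-t}}$ for some $H\in\HH_{t-m}$.
\end{enumerate}
Let $S_t$ be the union of the remaining cubes. We show by induction that $S_0\supset\dots\supset S_t$ is an $\eps$-chain.

Assume this for $t-1$. Each ball in (a) meets at most $3^r$ cubes, so the cubes in (a) have total measure at most $\eta2^{-\eps t}\le\eta|S_{t-1}|$. Each cube in (b) lies in $S_j\cap H^\rho$ for some $H\in\HH_j$, where $j=t-m$ and $\rho=(1+\sqrt r)2^{-t}\le2^{-j}$. By Proposition \ref{key}, these cubes have total measure at most
\[
C_1(1+\sqrt r)2^{-m}|S_{t-m}|\le C_1(1+\sqrt r)2^{-(1-\eps)m}|S_{t-1}|\le\eta|S_{t-1}| .
\]
Hence $|S_t|\ge(1-2\eta)|S_{t-1}|=2^{-\eps}|S_{t-1}|$, as required.

The sets $S_t$ are nested, compact and nonempty, so they have a common point $\xi$. By (b), we have $2^j\dist(\xi,H)\ge2^{-m}$ for all $j$ and all $H\in\HH_j$, and thus $\xi\in\mathrm{Bad}$. By (a), the point $\xi$ lies in none of the balls $V_i$. This contradiction proves Theorem \ref{D}. \qed

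\subsection{A mean square estimate}

Fix a large $j$ and an $\eps$-chain $S_0\supset\dots\supset S_j$. Write $X=2^j$ and $\HH=\HH_j$. By (H2), no two members of $\HH$ are parallel. For $B=2^{-t}$, $0\le t\le j$, define
\[
w_B(\xi)=|S_t|^{-1}\exp\bigl(-\dist(\xi,S_t)/B\bigr).
\]
This function varies at scale $B$. It satisfies
\begin{equation}\label{weights}
\int w_B\ll1,\qquad w_B\le(B'/B)^\eps\,w_{B'}\quad\text{for }B\le B' .
\end{equation}
For the first estimate, bound the exponential by the sum of the corresponding exponentials for the cubes that make up $S_t$. The second is immediate from the definition of a chain.

Let $\rho_*$ and $B_*$ be the least dyadic numbers with $\rho_*\ge X^{-\sigma}$ and $B_*\ge X^{-\sigma/2}$. Call a pair $(\rho,B)$ of dyadic numbers {\em admissible} if $X^{-1}\le\rho\le B\le B_*$. For dyadic $\delta\le1$ put
\[
\Pi(\delta,\rho,B)=\frac1{X^2}\sum_{\substack{H,H'\in\HH\\ \delta/2<\angle(H,H')\le\delta}}\int\phi_{H,\rho}\,\phi_{H',\rho}\,w_B .
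\]
The two quantities mentioned in the Introduction are
\[
A_1=\max_{(\rho,B)}\frac1X\sum_{H\in\HH}\int\phi_{H,\rho}\,w_B,\qquad
A_2=\max_{\delta}\max_{(\rho,B)}\delta^{-\sigma/2}\,\Pi(\delta,\rho,B),
\]
where $(\rho,B)$ runs over the admissible pairs. Both are finite, since only finitely many $\delta$ contribute. Our aim is to show that
\[
M:=1+A_1+A_2\ll1 .
\]

For each dyadic $\delta\le1$, choose a maximal $\delta$-separated set of directions $\nu$. Let $\Theta_\delta$ be the collection of the corresponding subfamilies $\theta=\{H\in\HH:\angle(H,\nu)\le2\delta\}$. Each $H$ belongs to $O(1)$ of them, and any two hyperplanes with $\angle(H,H')\le\delta$ belong to a common one. Put
\[
f_{\theta,\rho}=\frac1X\sum_{H\in\theta}\phi_{H,\rho},\qquad
Q(\delta,\rho,B)=\sum_{\theta\in\Theta_\delta}\int f_{\theta,\rho}^2\,w_B .
\]
Clearly $\Pi(\delta,\rho,B)\le Q(\delta,\rho,B)$.

\begin{lemma}\label{square}
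Let $(\rho,B)$ be admissible, and let $\delta\in[X^{-\sigma/20},1]$ and $\tau\in[X^{-\sigma/20},\frac12]$ be dyadic. Then
\[
Q(\delta,\rho,B)\ll\delta^\sigma+M\tau^{-4\eps}\Bigl(\frac1{X\rho}+\tau^{2\sigma}\Bigr).
\]
\end{lemma}

\begin{proof}
We begin with wide slabs, and show that
\begin{equation}\label{wide}
Q(\delta,\rho',B)\ll\delta^\sigma\qquad\text{for }\rho_*\le\rho'\le1 .
\end{equation}
On $U^*$, hypothesis (H1) gives $f_{\theta,\rho'}\ll\delta^\sigma$ and $\sum_\theta f_{\theta,\rho'}\ll1$. By \eqref{weights}, the integral over $U^*$ is $O(\delta^\sigma)$. Outside $U^*$ we have $\sum_\theta f_{\theta,\rho'}^2\ll X^2$ by (H0), while
\[
w_B(\xi)\le X^\eps\exp\bigl(-\dist(\xi,U)/B_*\bigr).
\]
The complement of $U^*$ is at positive distance from $U$, and $B_*\le2X^{-\sigma/2}$. So the integral over this complement is $O(X^{-1})$, and \eqref{wide} follows.

We may now assume that $\rho<\rho_*$. Write $\rho_i=2^i\rho$, where $i\ge0$ runs over the indices with $\rho_i<\rho_*$. Then
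\begin{equation}\label{telescope}
f_{\theta,\rho}=f_{\theta,\rho_*}+\sum_iG_{\theta,i},\qquad G_{\theta,i}=\frac1X\sum_{H\in\theta}\psi_{H,\rho_i}.
\end{equation}
We estimate the $i$th term against an earlier weight, which varies slowly compared with $\rho_i$. Put
\[
B_i=\min\bigl(B_*,\,4^i\tau^{-4}B\bigr).
\]
Then $B_i\ge B$ and the pair $(2\rho_i,B_i)$ is admissible. Moreover,
\begin{equation}\label{ratio}
\rho_i/B_i\le\max\bigl(X^{-\sigma/2},\,2^{-i}\tau^4\bigr)\le2^{-i\sigma/4}\tau^4,
\end{equation}
because $2^i\le X$ and $\tau^4\ge X^{-\sigma/5}$.

Expand $G_{\theta,i}^2$. For the diagonal terms use $\psi_{H,\rho_i}^2=\phi_{H,2\rho_i}/(4\rho_i)$. For the other terms use Lemma \ref{slab}(iii), and sort the pairs by the dyadic size $\delta'$ of their angle. Each pair occurs in $O(1)$ of the subfamilies $\theta$, so
\begin{align*}
\sum_\theta\int G_{\theta,i}^2\,w_{B_i}
&\ll\frac{A_1}{X\rho_i}+\sum_{\delta'}\min\Bigl(1,\frac{\rho_i}{\delta'B_i}\Bigr)\Pi(\delta',2\rho_i,B_i)\\
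&\ll\frac{A_1}{X\rho_i}+A_2\Bigl(\frac{\rho_i}{B_i}\Bigr)^{\sigma/2}
\le2^{-i\sigma^2/8}M\Bigl(\frac1{X\rho}+\tau^{2\sigma}\Bigr),
\end{align*}
where the last step uses \eqref{ratio}. By \eqref{weights}, we have $w_B\le4^{i\eps}\tau^{-4\eps}w_{B_i}$. As $2\eps\le\sigma^2/20$, we obtain
\[
\sum_\theta\int G_{\theta,i}^2\,w_B\ll2^{-i\sigma^2/20}M\tau^{-4\eps}\Bigl(\frac1{X\rho}+\tau^{2\sigma}\Bigr).
\]
The square roots of these bounds form a convergent geometric series. The lemma now follows from \eqref{wide}, \eqref{telescope} and the triangle inequality for the norm $(\sum_\theta\int|\cdot|^2w_B)^{1/2}$.
\end{proof}

\subsection{Proof of Proposition \ref{key}}

A slab $H^\rho$ occupies a proportion $O(2^j\rho)$ of any cube of side $2^{-j}$. The proposition is therefore trivial for bounded $j$. We assume that $j$ is large and keep the notation of the previous subsection.

For $\delta=1$, each subfamily $\theta$ is all of $\HH$. The Cauchy--Schwarz inequality and Lemma \ref{square} with $\tau=\frac12$ give
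\begin{equation}\label{A1}
A_1^2\ll\max_{(\rho,B)}Q(1,\rho,B)\ll M .
\end{equation}

We turn to $A_2$. Let $(\rho,B)$ be admissible and let $\delta\le1$ be dyadic. Suppose first that $\delta\le X^{-\sigma/20}$. We have $w_B\le X^\eps w_1$, and $w_1=\exp(-\dist(\cdot,U))$ has integral $O(1)$ over every affine subspace. By Lemma \ref{slab}(iv) and (H2),
\begin{equation}\label{smallangle}
\Pi(\delta,\rho,B)\ll X^\eps\delta^{-1}\delta^{1+\sigma}\le\delta^{\sigma-20\eps/\sigma}\le\delta^{\sigma/2}.
\end{equation}

Suppose next that $\delta>X^{-\sigma/20}$. Let $\tau_0\le\frac12$ be a dyadic constant to be chosen below, and take $j$ so large that $\tau_0\ge X^{-\sigma/20}$. Before applying Lemma \ref{square} we widen the slabs, in order to make the term $1/(X\rho)$ small. Put
\[
\tau=\min(\delta,\tau_0),\qquad \rho'=\max\Bigl(\rho,\frac1{X\tau}\Bigr),\qquad B'=\max\Bigl(B,\frac1{X\tau^2}\Bigr).
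\]
The pair $(\rho',B')$ is admissible, and $B'/B\le\tau^{-2}$. Either $\rho'=\rho$, or $\rho<\rho'\le\tau B'\le\delta B'$. In the latter case Lemma \ref{slab}(ii) applies to $w_{B'}$ and to every pair with $\angle(H,H')>\delta/2$. In both cases, \eqref{weights} gives
\[
\Pi(\delta,\rho,B)\le\tau^{-2\eps}\,\Pi(\delta,\rho,B')\ll\tau^{-2\eps}\,\Pi(\delta,\rho',B')\le\tau^{-2\eps}Q(\delta,\rho',B').
\]
Since $1/(X\rho')\le\tau\le\tau^{2\sigma}$ and $6\eps\le\sigma$, Lemma \ref{square} yields
\[
\Pi(\delta,\rho,B)\ll\tau^{-2\eps}\delta^\sigma+M\tau^{\sigma}.
\]
We have $\delta\tau_0\le\tau\le(\delta\tau_0)^{1/2}$ and $2\eps\le\sigma/2$. Hence
\begin{equation}\label{largeangle}
\delta^{-\sigma/2}\,\Pi(\delta,\rho,B)\ll\tau_0^{-1}+M\tau_0^{\sigma/2}.
\end{equation}

Combining \eqref{A1}, \eqref{smallangle} and \eqref{largeangle}, we get
\[
M\le C_2\bigl(M^{1/2}+\tau_0^{-1}+M\tau_0^{\sigma/2}\bigr),
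\]
where $C_2$ does not depend on $\tau_0$. Choose $\tau_0$ so that $C_2\tau_0^{\sigma/2}\le\frac12$. As $M$ is finite, it follows that $M\ll1$.

Finally, let $0<\rho\le1/X$. Since $1_{S_j}\le|S_j|\,w_{1/X}$, Lemma \ref{slab}(i) gives
\[
\sum_{H\in\HH}\frac{|S_j\cap H^\rho|}{|S_j|}\le2\rho\sum_{H\in\HH}\int\phi_{H,\rho}\,w_{1/X}
\ll\rho\sum_{H\in\HH}\int\phi_{H,1/X}\,w_{1/X}\le\rho XA_1\ll\rho X .
\]
This proves the proposition. \qed

\section{Generalized polynomials of smaller degree}

In this final section we prove Theorem \ref{C}, so now $2\le d<2h$. We show that for fixed $(P,\lambda)$ a solution exists with very high probability, and that it survives small changes of $(P,\lambda)$.

The set of pairs $(P,\lambda)$ with $\deg P=d$ and $\lambda\ne0$ is an open subset of $\R^{d+4}$, and hence a countable union of compact sets. It suffices to treat one such compact set $\mathcal K$. Constants in this section may depend on $\mathcal K$ and $h$. Let $N$ be a large integer and put
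\[
T=N^{d-1},\qquad L=N^{2h-d}\ge N,\qquad s=6h^2 .
\]
In a sum $\sum\pm$ over $i=1,\dots,2h$, the first $h$ signs are positive and the others are negative.

\subsection{Solutions for fixed coefficients}

Fix $(P,\lambda)\in\mathcal K$ and let $Y(n)=P(n)+n^{d-1}\langle\lambda,u(n)\rangle$. For a tuple $\mathbf n=(n_1,\dots,n_{2h})$ of distinct integers in $(N,2N]$, let $I_{\mathbf n}$ be the indicator of the event
\[
\sum\pm\lfloor Y(n_i)\rfloor=0\quad\text{and}\quad\{Y(n_i)\}\in[\tfrac14,\tfrac34]\ \text{ for all }i .
\]

\begin{lemma}\label{fixed}
The probability that $I_{\mathbf n}=0$ for all $\mathbf n$ is $O(N^{-s})$.
\end{lemma}

\begin{proof}
The mean $\mu(n)=\E Y(n)$ is a polynomial with the same leading term as $P$, so $|\mu'|\asymp T$ on $[N,2N]$. The plane sections of the unit cube have bounded area, and those passing near its centre have area $\gg1$. Hence there is a constant $c>0$ such that, for $n\in(N,2N]$, the density of $Y(n)$ is $O(1/T)$ everywhere and is $\gg1/T$ on $[\mu(n)-cT,\mu(n)+cT]$.

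Let $\mathcal T$ be the set of tuples of distinct integers in $(N,2N]$ that satisfy
\begin{equation}\label{near}
\Bigl|\sum\pm\mu(n_i)\Bigr|\le cT/4 .
\end{equation}
The $N^h$ sums $\mu(n_1)+\dots+\mu(n_h)$ lie in $O(N)$ intervals of length $cT/4$. By the Cauchy--Schwarz inequality, \eqref{near} has $\gg N^{2h-1}$ solutions if repeated entries are allowed. In any solution, each entry is determined by the others up to $O(1)$ choices. A solution with a repetition either has at most $2h-2$ distinct entries, or has $2h-1$ of them, one of which occurs only once. So there are $O(N^{2h-2})$ such solutions. We conclude that $\#\mathcal T\asymp N^{2h-1}$, and that each integer occurs in $O(N^{2h-2})$ members of $\mathcal T$.

Let $\mathbf n\in\mathcal T$. Choose integers $y_i$ with $|y_i-\mu(n_i)|\le cT/(8h)$ for $i<2h$, and define $y_{2h}$ by $\sum\pm y_i=0$. Then $|y_{2h}-\mu(n_{2h})|\le cT/2$. There are $\gg T^{2h-1}$ such choices. For each of them, the probability that $Y(n_i)\in y_i+[\frac14,\frac34]$ for all $i$ is $\gg T^{-2h}$. Thus $\E I_{\mathbf n}\gg1/T$, and $Z=\sum_{\mathbf n\in\mathcal T}I_{\mathbf n}$ satisfies $\E Z\gg L$.

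Put $J_{\mathbf n}=I_{\mathbf n}-\E I_{\mathbf n}$. Then $|J_{\mathbf n}|\le1$. By the upper bound on the density, the conditional expectation of $|J_{\mathbf n}|$, given all but one of the vectors $u(n_i)$, is $O(1/T)$.

Expand $\E(Z-\E Z)^{2s}$ as a sum over lists of $2s$ members of $\mathcal T$, and join two members of a list if they share an entry. A list involves at most $4hs=24h^3$ vectors $u(n)$, and these are independent by Lemma \ref{indep}. The expectation therefore factors over the connected components of the list. It vanishes if some component has only one member.

Consider a component with $\ell\ge2$ members. Order them so that each member after the first shares an entry with an earlier one. Call a member {\em new} if it has an entry which does not occur earlier. Bound $|J_{\mathbf n}|$ by $1$ for the members that are not new, and integrate out the new members in reverse order. Each new member gives a factor $O(1/T)$. There are $O(N^{2h-1})$ choices for the first member, $O(N^{2h-2})$ for each later new member, and $O(1)$ for each of the others. Since $N^{2h-2}/T=L/N\ge1$, the sum over all choices for the component is
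\[
\ll L\,(L/N)^{\ell-1}\le L^\ell N^{-\ell/2}.
\]
It follows that $\E(Z-\E Z)^{2s}\ll L^{2s}N^{-s}$. By Markov's inequality, $Z=0$ with probability $O(N^{-s})$.
\end{proof}

\subsection{Proof of Theorem \ref{C}}

If $c'>0$ is a small constant, then moving $(P,\lambda)$ by at most $c'N^{-d}$ changes each $Y(n)$, $n\le2N$, by less than $\frac14$. Choose a $c'N^{-d}$-net in $\mathcal K$ with $O(N^{d(d+4)})$ points. We have
\[
d(d+4)+2\le4h^2+4h-1\le s .
\]
By Lemma \ref{fixed}, outside an event of probability $O(N^{-2})$, every point of the net admits a tuple $\mathbf n$ with $I_{\mathbf n}=1$. By the Borel--Cantelli lemma, this almost surely happens for all large $N$.

Now let $(P,\lambda)\in\mathcal K$ be arbitrary, and take the tuple $\mathbf n$ belonging to the nearest point of the net. At that point the fractional parts $\{Y(n_i)\}$ lie in $[\frac14,\frac34]$, so the integer parts are the same as at $(P,\lambda)$. Hence $\sum\pm q(n_i)=0$. \qed

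\end{document}
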